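\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarkone}{Remark 1}
\newtheorem*{remarktwo}{Remark 2}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Hl}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Connectivity of the Exponential Bifurcation Locus]
{Connectivity of the Exponential Bifurcation Locus:\\
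Return Maps, Period Doubling,\\ and Bounded Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rempe and Schleicher that the
bifurcation locus of the family $z\mapsto e^z+c$ is connected. It uses no
rays, addresses or wakes. Instead, a return map of the singular orbit is
compared with $w\mapsto\lambda e^w$, and period doubling along the negative
real $\lambda$-axis yields barriers in parameter space.

The same argument shows that non-hyperbolic stable components, if there are
any, are bounded.
\end{abstract}

\maketitle

\section{Bifurcation Loci and Their Complements}
\label{Sec:Loci}

Consider the \emph{exponential maps} $E_c\colon z\mapsto e^z+c$ and, for a
fixed degree $d\ge2$, the \emph{unicritical polynomials}
$p_c\colon z\mapsto z^d+c$. In each family, the parameter $c\in\C$ is the only
finite singular value. A parameter is \emph{stable} if the corresponding map is
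conjugate on its Julia set to all nearby maps of the family, by conjugacies
that vary continuously with the parameter. The remaining parameters form a
closed set $\B$, the \emph{bifurcation locus}. The components of
$\C\setminus\B$ are the \emph{stable components}. Such a component is
\emph{hyperbolic} if its maps have an attracting cycle, and
\emph{non-hyperbolic} otherwise. Non-hyperbolic components are conjectured not
to exist.

Our aim is to give a simple proof of the following result,
\cite[Theorem~2]{RS3}.

\begin{theorem}[Connectivity of $\B$]
\label{Thm:Connected}
For exponential maps, and for quadratic and unicritical polynomials, the
bifurcation locus is a connected subset of $\C$.
\end{theorem}

The polynomial case is due to Douady and Hubbard \cite{DH}. Their proof takes a
few lines, and we recall it at the end. The exponential case is due to Rempe
and Schleicher \cite[Theorem~1.1]{RS1}. Here $\B$ is unbounded, and one has to
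show that no stable component cuts it apart by reaching $\infty$ in two
different ways. For hyperbolic components, this was conjectured by Baker and
Rippon \cite{BR} and by Eremenko and Lyubich \cite{EL1}, and first proved by
Schleicher; see \cite{S2}.

The proof in \cite{RS1} and the variant in \cite{RS3} both go through the
Squeezing Lemma. One assigns an external address to a curve tending to $\infty$
in parameter space, and treats three kinds of addresses by three different
arguments. This draws on the classification of escaping points \cite{SZ}, the
classification of hyperbolic components \cite{S1}, and the combinatorics of
wakes and internal addresses \cite{RS2}.

We use none of these. The argument below rests on Koebe's theorems, the residue
theorem, and two basic facts from \cite{EL2} that are also the starting point
of \cite{RS1}. It treats hyperbolic and non-hyperbolic components together, and
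for the latter it gives more.

\begin{theorem}[Non-Hyperbolic Components Are Bounded]
\label{Thm:Queer}
Every non-hyperbolic stable component of the exponential family is bounded.
\end{theorem}

Rempe and Schleicher showed that such a component contains no curve to
$\infty$. Boundedness was proposed as a further goal in \cite{S2} and in the
introduction of \cite{RS1}, and we know of no earlier proof.

\subsection*{Structure of the article}
Section~\ref{Sec:Barriers} lists the facts we quote, and then states a
boundedness criterion and the two lemmas behind it. Section~\ref{Sec:Proofs}
contains all proofs. Until the last proof, we deal only with exponential maps.
We write $f^{\circ n}$ for iterates, $\D_r(z)$ for the disk of radius $r$ about
$z$, $\D=\D_1(0)$, and $\Hl$ for the left half plane. Boundaries and closures
are taken in $\C$.

\section{Return Maps and Barriers}
\label{Sec:Barriers}

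\subsection*{Cycles and their sums}
For a cycle $Z$ of $E_c$, put $\Sigma(Z):=\sum_{z\in Z}z$. Since
$E_c'(z)=e^z$, the multiplier of $Z$ is $e^{\Sigma(Z)}$. We take the following
two facts from the literature.

\begin{proposition}[Eremenko--Lyubich]
\label{Prop:Facts}
\leavevmode
\begin{enumerate}
\item[(a)] In a non-hyperbolic component, all cycles are repelling. Every point
of $\B$ is a limit of parameters that lie in hyperbolic components.
\item[(b)] In a hyperbolic component $W$, the attracting cycle $Z_c$ has
constant period and is the only non-repelling cycle. Its multiplier is a
universal covering $W\to\D\setminus\{0\}$.
\end{enumerate}
\end{proposition}

Part (a) belongs to the stability theory of \cite{MSS}, extended to entire maps
of finite type in \cite{EL2}. For (b), see \cite[Theorems~5 and~12]{EL2}. As
$\exp\colon\Hl\to\D\setminus\{0\}$ is also a universal covering, (b) shows that
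\[
\Phi_W\colon W\to\Hl,\qquad c\mapsto\Sigma(Z_c)
\]
is a conformal isomorphism. Theorems~\ref{Thm:Connected} and~\ref{Thm:Queer}
will be deduced from the next statement, whose proof does not use
Proposition~\ref{Prop:Facts}.

\begin{theorem}[Bounded Sums Imply Bounded Parameters]
\label{Thm:Criterion}
Let $V\subset\C$ be open and connected, and let $T>0$. Suppose that
$|\Sigma(Z)|\le T$ whenever $c\in V$ and $Z$ is a non-repelling cycle of $E_c$.
Then $V$ is bounded.
\end{theorem}

\subsection*{Return maps}
Write $g_n=g_n(c):=E_c^{\circ n}(c)$ for the singular orbit. Fix $c$ and
$n\ge0$. Let $\Omega\ni0$ be a disk or a strip such that $g_n+\Omega$ contains
none of the points $g_0,\dots,g_{n-1}$. The map $E_c^{\circ n}$ is a covering
over the complement of these points, so it has an inverse branch $\varphi$ on
$g_n+\Omega$ with $\varphi(g_n)=c$. Put
\begin{equation}
\label{Eq:Psi}
\psi(w):=\frac{\varphi(g_n+w)-c}{\varphi'(g_n)},\qquad
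\kappa:=g_0+\dots+g_n,\qquad \lambda:=e^\kappa .
\end{equation}
Then $\psi$ is univalent on $\Omega$ and \emph{normalized}: $\psi(0)=0$ and
$\psi'(0)=1$. For any such $\psi$ and any $\lambda\ne0$, define
\[
G_{\psi,\lambda}(w):=\psi^{-1}(\lambda e^w)
\]
on the open set where $\lambda e^w\in\psi(\Omega)$. With the data
\eqref{Eq:Psi}, we have $e^{g_n}=\varphi'(g_n)\lambda$ by the chain rule. Hence
$E_c(g_n+w)=\varphi\bigl(g_n+G_{\psi,\lambda}(w)\bigr)$, and so
\begin{equation}
\label{Eq:Return}
E_c^{\circ(n+1)}(g_n+w)=g_n+G_{\psi,\lambda}(w)
\end{equation}
wherever $G_{\psi,\lambda}$ is defined. Thus cycles of the \emph{return map}
$G_{\psi,\lambda}$ give cycles of $E_c$.

To control $\varphi$ far away from $g_n$, we use the following estimate. Here
$\Var$ denotes total variation.

\begin{lemma}[Pullbacks of Segments]
\label{Lem:Pullback}
Let $m\ge1$, and let $z$ be a curve, defined on an interval, such that
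$s\mapsto E_c^{\circ m}(z(s))$ is affine. Then $\Var(\im z)\le2^{m-1}\pi$.
\end{lemma}

\begin{remark}
This is an iterated form of a classical inequality going back to Radon: the
angle swept out by a plane curve, seen from a point, is at most its total
curvature plus $\pi$. Compare \cite{Re}.
\end{remark}

\subsection*{Barriers}
For every $\lambda<0$, the map $w\mapsto\lambda e^w$ has a non-repelling real
cycle of period one or two; the period doubles at $\lambda=-e$. The next lemma
says that this line of parameters survives in its entire length when $\psi$ is
univalent on a wide strip. Let $S_\rho:=\{w\colon|\im w|<\rho\}$, and let
$\U_\rho$ be the space of normalized univalent functions on $S_\rho$, with the
topology of locally uniform convergence.

\begin{lemma}[Period Doubling Barriers]
\label{Lem:Barrier}
There are a number $\rho\ge2$ and a continuous map
$\U_\rho\times[0,\infty)\to S_1$, $(\psi,r)\mapsto a_\psi(r)$, with the
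following properties.
\begin{enumerate}
\item[(a)] We have $a_\psi(0)=0$, $\re a_\psi(r)<0$ for $r>0$, and
$a_\psi(r)=a_\psi(2)-(r-2)$ for $r\ge2$.
\item[(b)] If $\lambda=\psi(a_\psi(r))$ with $r>0$, then $G_{\psi,\lambda}$ has
a non-repelling cycle of period one or two that is contained in $S_2$.
\end{enumerate}
\end{lemma}

\begin{remarkone}
The lemma is used as follows. If $\im g_n$ grows far beyond
$|\im g_0|,\dots,|\im g_{n-1}|$ along a path of parameters, then $\lambda$ winds
many times around $0$ and has to meet the curve $\psi\circ a_\psi$. This
produces a non-repelling cycle with a large sum.
\end{remarkone}

\begin{remarktwo}
For $n=0$, the barriers are the lines $\im c\in\pi+2\pi\Z$, which appear in
\cite[Section~3]{RS1}. The idea of blocking a curve by a hyperbolic component
and its children also comes from \cite{RS1}, where the children are located
combinatorially. Here a single kind of child suffices, and it is located by
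estimates that are uniform in $n$. Comparing a rescaled return map with a model
family is a familiar technique; see for instance \cite{Mc}.
\end{remarktwo}

\section{Proofs}
\label{Sec:Proofs}

\begin{proof}[Proof of Lemma~\ref{Lem:Pullback}]
\emph{(Pullbacks of segments.)}
We may assume that $z$ is non-constant and that the interval is compact. Then
$z$ and its forward images are real-analytic curves with non-vanishing
derivative. Let $y:=\im z$, and let $\theta$ be a continuous argument of $z'$.
Then $\beta:=\theta+y$ is a continuous argument of $(E_c\circ z)'=e^zz'$. Since
$y'=|z'|\sin\theta$, we have almost everywhere
\[
|y'|=\sgn(\sin\theta)\,(\beta'-\theta')
\le|\beta'|-\frac{d}{ds}\dist(\theta,2\pi\Z).
\]
Integration gives $\Var y\le\Var\beta+\pi$, and hence
$\Var\theta\le2\Var\beta+\pi$. The same holds for each forward image of $z$.
The tangent direction of a segment is constant, so that of its $k$-th pullback
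has variation at most $(2^k-1)\pi$. With $k=m-1$ we obtain
$\Var y\le2^{m-1}\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Barrier}]
\emph{(Period doubling barriers.)}
By Koebe's theorems, $\psi$, $\psi^{-1}$ and $\psi/\psi'$ tend to the identity
as $\rho\to\infty$, uniformly on compact subsets of $\C$ and uniformly in
$\psi\in\U_\rho$. So, by Rouch\'e's theorem, for large $\rho$ and complex
$r\in\D_3(0)$ there is a unique $p=p_\psi(r)\in\D_4(0)$ with
$\psi(p)/\psi'(p)=-r$. Set
\[
a_\psi(r):=\psi^{-1}\bigl(\psi(p)e^{-p}\bigr).
\]
For $r\neq0$ and $\lambda=\psi(a_\psi(r))$, the point $p$ is then a fixed point
of $G_{\psi,\lambda}$, with multiplier $\lambda e^p/\psi'(p)=-r$.

The function $a_\psi$ is holomorphic in $r$, vanishes at $0$, and depends
continuously on $\psi$. As $\rho\to\infty$, we have $p_\psi(r)\to-r$ and
$a_\psi(r)\to-re^r$ uniformly. By the maximum principle, also
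$a_\psi(r)/r\to-e^r$ uniformly on $(0,2]$. We restrict $a_\psi$ to $[0,2]$ and
extend it to $[0,\infty)$ by the formula in (a). For large $\rho$, the curve
then lies in $S_1$ and satisfies (a), and the fixed point $p$ shows that (b)
holds for $r\le1$.

Suppose that (b) fails for arbitrarily large $\rho$. Then it fails for
sequences $\rho_m\to\infty$, $\psi_m\in\U_{\rho_m}$ and $r_m>1$, and we may
assume that $r_m\to r\in[1,\infty]$. Let $\lambda_m$ and $G_m$ be the
corresponding parameters and maps. If $r<\infty$, then $G_m$ converges locally
uniformly to $G(w)=\lambda e^w$, where $\lambda=-e$ if $r=1$ and $\lambda<-e$
if $r>1$.

\smallskip
\emph{Case $1<r<\infty$.}
For $u>0$, the points $x=-ue^{-u}/\sinh u$ and $y=-ue^{u}/\sinh u$ satisfy
$ye^{-x}=xe^{-y}$. This common value tends to $-e$ as $u\to0$ and to $-\infty$
as $u\to\infty$, so it equals $\lambda$ for some $u$. Then $\{x,y\}$ is a real
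cycle of $G$ with multiplier $xy=(u/\sinh u)^2<1$. It persists for $G_m$ when
$m$ is large, which is a contradiction.

\smallskip
\emph{Case $r=1$.}
We use the holomorphic fixed point index, as in \cite[Section~12]{Mi}. Choose a
disk $D$ about the fixed point $-1$ of $G$ such that $\overline D$ and
$G(\overline D)$ lie in $S_1$, and $G^{\circ2}$ has no fixed point on
$\partial D$. For large $m$, the number of fixed points of $G_m^{\circ2}$ in
$D$ is bounded, and so is
\[
\frac1{2\pi i}\oint_{\partial D}\frac{dw}{w-G_m^{\circ2}(w)} .
\]
By assumption, each of these fixed points has a multiplier $\mu$ with
$|\mu|>1$. It therefore contributes the residue $1/(1-\mu)$, whose real part is
less than $1/2$. But one of them is $p_{\psi_m}(r_m)$, with residue
$1/(1-r_m^2)\to-\infty$. This is a contradiction.

\smallskip
\emph{Case $r=\infty$.}
Take $m$ large and drop it from the notation. Put $a:=a_{\psi_m}(r_m)$ and
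$s:=|a|$; then $s$ is large and $\re a\le1-s$. Bieberbach's inequality gives
$|\psi''/\psi'|\le4/(\rho-1)\le1/5$ on $S_1$. Integrating along the segment
$[0,a]$, we get
\[
|\psi'(a)|\ge e^{-s/5}\qquad\text{and}\qquad|\lambda|=|\psi(a)|\le5e^{s/5}.
\]
Let $\delta:=e^{-s/2}$ and $|w|<\delta$. Then
\[
|\lambda e^w-\psi(a)|\le2\delta|\lambda|\le10e^{-3s/10}<|\psi'(a)|/4 .
\]
By Koebe's one-quarter theorem, $w':=G_{\psi,\lambda}(w)$ is defined and lies
in $\D_1(a)\subset S_2$. Hence $|\lambda e^{w'}|\le5e^{2-4s/5}<\delta/8$, and
the same theorem gives $|G_{\psi,\lambda}(w')|<\delta/2$. So
$G_{\psi,\lambda}^{\circ2}$ maps $\D_\delta(0)$ into $\D_{\delta/2}(0)$ and has
an attracting fixed point there. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
\emph{(Bounded sums imply bounded parameters.)}
Let $\rho$ be as in Lemma~\ref{Lem:Barrier}, and fix $c_*\in V$. Define
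\[
b_{-1}:=\max(10,\rho,T,2|c_*|),\qquad b_n:=\exp(b_{n-1})\quad(n\ge0).
\]
By induction, $|g_n(c_*)|\le b_n/2$ and $b_{n-1}\ge2^nb_{-1}$. In particular,
for every $n\ge0$ the number $b=b_{n-1}$ satisfies
\begin{equation}
\label{Eq:Constants}
b\ge\max\bigl(\rho,\,T,\,2^n\pi,\,10(n+1)\bigr)
\qquad\text{and}\qquad b_n\ge10b^2 .
\end{equation}
The two claims below show that $V$ is bounded.

\medskip
\textbf{Claim 1.} \emph{For all $n\ge0$, we have $|\im g_n|\le b_n$ on $V$.}

\smallskip
Let $n$ be the first index for which this fails, and put $b:=b_{n-1}$. Then
$|\im g_j|\le b$ on $V$ for $j<n$. After replacing $V$ and $c_*$ by their
complex conjugates if necessary, we find a path $c\colon[0,1]\to V$ along which
$\im g_n$ goes from $b_n/2$ to $b_n$ and is never less than $b_n/2\ge5b^2$.

Along this path, the strip $g_n+S_\rho$ avoids $g_0,\dots,g_{n-1}$. So
\eqref{Eq:Psi} defines $\varphi_t$, $\psi_t\in\U_\rho$ and $\kappa(t)$. They
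are continuous in $t$, as $\varphi_t$ is obtained by taking $n$ successive
logarithms on the simply connected set $[0,1]\times S_\rho$. Moreover,
\begin{equation}
\label{Eq:Drift}
\im\kappa(1)-\im\kappa(0)\ge b_n/2-2nb\ge4b^2 .
\end{equation}

Let $w\in S_\rho$ and $c=c(t)$. We apply Lemma~\ref{Lem:Pullback} to the curves
$E_c^{\circ j}(\varphi_t(g_n+sw))$, $0\le s\le1$, and, for $w\neq0$, to
$\log(\varphi_t(g_n+sw)-c)$, $0<s\le1$. They are mapped to $g_n+sw$ by $n-j$
and by $n+1$ iterates of $E_c$, respectively. Since $2^n\pi\le b$, this gives
\begin{equation}
\label{Eq:Heights}
\bigl|\im E_c^{\circ j}(\varphi_t(g_n+w))\bigr|\le2b\quad(0\le j<n),
\qquad
\Bigl|\arg\frac{\psi_t(w)}{w}\Bigr|\le b,
\end{equation}
where the argument is the branch that vanishes at $w=0$.

By the second inequality, and since $\re a_{\psi_t}(r)<0$, there is a
continuous branch
\[
L(t,r)=\log\psi_t\bigl(a_{\psi_t}(r)\bigr),\qquad t\in[0,1],\ r>0,
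\]
with $|\im L|\le b+3\pi/2\le2b$. As $r\to0$, we have $\re L\to-\infty$
uniformly in $t$. As $r\to\infty$, we have $\re L\to+\infty$ uniformly in $t$:
indeed, $a_{\psi_t}(r)\to\infty$, while the identity
$g_n+w=E_c^{\circ n}\bigl(c+\varphi_t'(g_n)\psi_t(w)\bigr)$ shows that $w$
stays bounded when $\psi_t(w)$ does.

By \eqref{Eq:Drift}, there is $k\in\Z$ with $\im\kappa(0)-2\pi k<-2b$ and
$\im\kappa(1)-2\pi k>2b$. Consider
\[
H(t,r):=\kappa(t)-2\pi ik-L(t,r)
\]
on $[0,1]\times[\eps,1/\eps]$, where $\eps$ is small. Its imaginary part has
opposite signs on the sides $t=0$ and $t=1$, and its real part has opposite
signs on the other two sides. So $H$ winds once around $0$ along the boundary
of the rectangle, and hence has a zero $(t,r)$. There we have
$\lambda=e^{\kappa(t)}=\psi_t(a_{\psi_t}(r))$.

By Lemma~\ref{Lem:Barrier}, the return map at $c=c(t)$ has a non-repelling
cycle $\{w_1,w_2\}\subset S_2$, possibly with $w_1=w_2$. By \eqref{Eq:Return},
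the points $g_n+w_i$ lie on a non-repelling cycle $Z$ of $E_c$. They have
imaginary parts at least $5b^2-2$. The other points of $Z$ are among the at
most $2n$ points $E_c^{\circ j}(\varphi_t(g_n+w_i))$ with $0\le j<n$. So
\eqref{Eq:Heights} and \eqref{Eq:Constants} give
\[
\im\Sigma(Z)\ge5b^2-2-4nb>T .
\]
This contradicts the hypothesis and proves Claim~1.

\medskip
\textbf{Claim 2.} \emph{We have $|\re c|\le2b_0$ on $V$.}

\smallskip
Let $c$ belong to the open set $V':=\{c\in V\colon|\re c|>2b_0\}$, and put
$x_n:=\re g_n(c)$. We first show that
\begin{equation}
\label{Eq:Growth}
|x_n|\ge\max(2b_n,\,4x_{n-1})
\qquad\text{whenever $n\ge1$ and $x_0,\dots,x_{n-1}>0$.}
\end{equation}
By induction, $x:=x_{n-1}\ge\max(2b_{n-1},x_0)$. Hence $b_n\le e^{x/2}$ and
$|c|\le x_0+b_0\le2x$. By Claim~1,
\[
|x_n|\ge e^x-|c|-|\im g_n|\ge e^x-2x-e^{x/2}\ge e^x/2\ge\max(2b_n,4x),
\]
which proves \eqref{Eq:Growth}.

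Suppose that not all $x_n$ are positive, and let $n\ge0$ be the first index
with $x_n\le0$. Then $x_n\le-2b_n$, so the disk $\D_1(g_n)$ avoids
$g_0,\dots,g_{n-1}$, and we can form the return map with $\Omega=\D$. By
\eqref{Eq:Growth},
\[
\log|\lambda|=x_0+\dots+x_n\le x_n/2\le-b_n .
\]
By the one-quarter theorem, $G_{\psi,\lambda}$ maps $\D$ into $\D_\delta(0)$,
where $\delta:=4e|\lambda|<1/2$. So it has a fixed point, and Cauchy's estimate
shows that the multiplier $\mu$ satisfies $|\mu|\le2\delta\le e^{4-b_n}<1$.
(This way of finding attracting cycles goes back to \cite{BR}.) The
corresponding cycle $Z$ of $E_c$ has a period $q$ dividing $n+1$, and
$\mu=\exp\bigl(\frac{n+1}{q}\Sigma(Z)\bigr)$. Hence $(n+1)T\ge b_n-4$, contrary
to \eqref{Eq:Constants}.

So $x_n>0$ for all $n$ and all $c\in V'$. We finish with an expansion argument
in the spirit of \cite{De}. Suppose that $V'\neq\emptyset$, and take a disk
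$D\subset V'$. On $D$ we have $\re e^{g_n}=x_{n+1}-x_0>0$, so each $g_n(D)$
lies in a horizontal strip of height $\pi$. By the Schwarz lemma, the
derivatives $g_n'$ at the center of $D$ are bounded independently of $n$. But
$g_0'=1$ and $g_{n+1}'=1+e^{g_n}g_n'$ with $|e^{g_n}|\ge3$, so that
$|g_n'|\ge2^n$. This contradiction shows that $V'$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Queer}]
\emph{(Non-hyperbolic components are bounded.)}
By Proposition~\ref{Prop:Facts}(a), such a component satisfies the hypothesis
of Theorem~\ref{Thm:Criterion} vacuously.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Connected} for exponential maps]
\emph{(Connectivity of $\B$.)}
We first show that every stable component has connected boundary.

Let $W$ be a hyperbolic component. As in \cite[Section~2]{RS1}, note that $Z_c$
contains a point of $\Hl$, whose image has modulus at most $|c|+1$. Since the
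period is fixed, the whole cycle is bounded in terms of $|c|$. Thus $\Phi_W$ is
bounded on bounded subsets of $W$. In particular, $W$ is unbounded.

For $R,\eps>0$, the set
\[
V_{R,\eps}:=\Phi_W^{-1}\bigl(\{\zeta\colon-\eps<\re\zeta<0,\
|\im\zeta|<R\}\bigr)
\]
is open and connected. By Proposition~\ref{Prop:Facts}(b) and
Theorem~\ref{Thm:Criterion}, it is bounded. So
$K_R:=\bigcap_{\eps>0}\overline{V_{R,\eps}}$ is non-empty, compact and
connected, and it lies in $\partial W$. Conversely, let $c_k\in W$ tend to
$c\in\partial W$. Then the sequence $\Phi_W(c_k)$ is bounded and has no limit
point in $\Hl$, so $c\in K_R$ for large $R$. Hence $\partial W$ is the
increasing union of the sets $K_R$, and is connected.

Now let $U$ be a non-hyperbolic component. If a Jordan curve in $U$ surrounded
a point outside $U$, it would surround a point of $\partial U\subset\B$. By
Proposition~\ref{Prop:Facts}(a), it would then surround a hyperbolic component,
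which is impossible since these are unbounded. So $U$ is simply connected. It
is bounded by Theorem~\ref{Thm:Queer}, and therefore $\partial U$ is connected.

Finally, suppose that $\B$ is the disjoint union of non-empty closed sets $A_1$
and $A_2$. The boundary of each stable component lies in exactly one of them.
Let $X_i$ be the union of $A_i$ and all stable components with boundary in
$A_i$. Consider a disk that is centered on $A_i$ and misses the other set. Any
stable component meeting this disk has a boundary point in it, so the disk lies
in $X_i$. Thus $X_1$ and $X_2$ are disjoint non-empty open sets that cover
$\C$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Connected} for polynomials]
\emph{(The argument of Douady and Hubbard \cite{DH}.)}
Here $\B=\partial\M$, where $\M$ is the compact set of parameters for which the
orbit of $0$ is bounded \cite{MSS}. The Green's function
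$h_c(z)=\lim d^{-n}\log^+|p_c^{\circ n}(z)|$ is continuous in $(c,z)$. The
B\"ottcher coordinate $B_c(z)$ is holomorphic in $(c,z)$ on
$\{h_c(z)>h_c(0)\}$, where $\log|B_c|=h_c$.

For $c\notin\M$ we have $h_c(c)=d\,h_c(0)>h_c(0)$. So $\Theta(c):=B_c(c)$ is
holomorphic on $\C\setminus\M$, with $|\Theta|>1$, and $|\Theta(c)|\to1$ as
$c\to\M$. For large $c$,
\[
\Theta(c)=c\prod_{n\ge0}\Bigl(1+\frac{c}{p_c^{\circ n}(c)^d}\Bigr)^{1/d^{n+1}},
\]
so $\Theta(c)/c\to1$ as $c\to\infty$. Hence
$\Theta\colon\Ch\setminus\M\to\Ch\setminus\overline\D$ is proper and has a
single, simple, pole. It is therefore a conformal isomorphism. So
$\Ch\setminus\M$ is a simply connected domain, and its boundary $\B$ is
connected.
\end{proof}

\end{document}
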